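\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{C_c^\infty}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Bas}{\mathcal{E}}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Positivity on nilpotent groups of arbitrary step]{Positivity of differential operators on nilpotent Lie groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noncommutative polynomial is shown to be positive on all nilpotent Lie groups if and only if it is a sum of hermitian squares. The limit of the subcoercivity conditions of ter Elst and Robinson is determined: as the step grows, the G\aa rding constant of a form tends to the least eigenvalue of its coefficient matrix, and from order four on no finite step gives the whole condition. Similarly, the only homogeneous $L^p$ estimates which are uniform in the step are the pointwise ones, and an integrand which is quasiconvex in every step is convex. The proofs rest on an approximation of arbitrary compact Lie groups by actions of nilpotent groups.
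\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,\dots,X_d$ be left-invariant vector fields generating the Lie algebra of a connected Lie group with right Haar measure, and let
\[P(X)=\sum_{|\alpha|=|\beta|=k} c_{\alpha\beta}\,(X^\alpha)^*X^\beta\]
be an operator of order $2k$, where $\alpha,\beta$ are words in $1,\dots,d$. Which coefficients $c_{\alpha\beta}$ guarantee a G\aa rding inequality
\begin{equation}\label{eq:garding}
\re\langle P(X)f,f\rangle\geq \mu\sum_{|\alpha|=k}\|X^\alpha f\|_2^2-\nu\|f\|_2^2
\end{equation}
with $\mu>0$, whatever the group? For a given order, can this be tested on a single nilpotent group?

In the spirit of the lifting method of Rothschild and Stein \cite{RS}, ter Elst and Robinson \cite{ER93,ER94,ER95} call $P$ \emph{subcoercive of step $r$} if \eqref{eq:garding} holds with $\mu>0$ and $\nu=0$ on the free nilpotent group $G_r$ of step $r$. Under this hypothesis they obtain heat kernel bounds on every group whose Lie algebra is spanned by the commutators of length at most $r$. The conditions become more restrictive as $r$ increases. Step $1$ is strong ellipticity, and all the conditions hold if the hermitian part $H_P$ of $(c_{\alpha\beta})$ is positive definite. For operators of order two, step $2$ is already equivalent to $H_P>0$. For higher orders this leaves open whether the sequence of conditions stops, and what its limit is. We are not aware of an earlier answer.

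By the theorem of Helton \cite{He} and McCullough \cite{Mc}, a noncommutative polynomial which is positive on all tuples of matrices is a sum of squares. This does not apply directly, because in a finite-dimensional representation \eqref{eq:garding} holds for every $P$ once $\nu$ is large. The term with $\nu$ can be removed by dilations on $G_r$, but the finite-dimensional unitary representations of $G_r$ are commutative.

In \S\ref{sec:approx} we prove that the unitary representations of the groups $G_r$ nevertheless approximate \emph{every} tuple of skew-hermitian matrices, even one generating a simple Lie algebra. From this we deduce in \S\ref{sec:positivity} and \S\ref{sec:examples} that:
\begin{enumerate}
\item[(a)] a noncommutative polynomial, homogeneous or not, is positive on all the groups $G_r$ if and only if it is a sum of hermitian squares;
\item[(b)] the best constant $\mu$ in \eqref{eq:garding} on $G_r$ decreases to the least eigenvalue of $H_P$, with error $O(e^{-\gamma\sqrt{\log r}})$ for some $\gamma>0$, and the same holds for systems;
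\item[(c)] if $d\geq2$ and $k\geq2$, there is no step whose subcoercivity condition implies all the others;
\item[(d)] for $1\leq p<\infty$, an $L^p$ inequality between differential operators which holds on all $G_r$ with one constant holds on all compact Lie groups with that constant; if the operators are homogeneous of the same order, it holds pointwise.
\end{enumerate}
By (b), $P$ is subcoercive of every step with a uniform constant exactly when $H_P>0$, and it fails to be subcoercive of large step when $H_P$ has a negative eigenvalue. Among the forms whose matrix is semidefinite and singular, some are subcoercive of every step, with constants tending to zero, and some are not. We do not classify these boundary forms, and we do not claim that the rate in (b) is sharp.

The approximation uses products of exponentials, as in the method of Wei and Norman \cite{WN}, which leads to triangular systems of differential equations for solvable groups. For a compact group we impose triangularity and accept an error. Each further factor replaces the error, up to a rotation, by its projection onto a random hyperplane. The error then decays as in the randomized Kaczmarz algorithm \cite{SV}, and the main point is that all its derivatives decay too.

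Among earlier results, those closest to (d) are the failure of second-order Riesz transform estimates on certain solvable groups of polynomial growth \cite{Al,ERS}, and Ornstein's theorem \cite{Or} that there are no nontrivial $L^1$ estimates between homogeneous operators of equal order on $\R^d$. By (d), Ornstein's conclusion holds for every finite $p$ when uniformity in the step is required.

\subsection*{Notation}
The free algebra $\Alg=\C\langle x_1,\dots,x_d\rangle$ carries the involution with $x_i^*=-x_i$. For a word $\alpha=(\alpha_1,\dots,\alpha_s)$ we put $|\alpha|=s$ and $x^\alpha=x_{\alpha_1}\cdots x_{\alpha_s}$. If $Z=(Z_1,\dots,Z_d)$ is a tuple of operators, $P(Z)$ is obtained by substitution, also when $P$ is a matrix over $\Alg$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix. Inner products are linear in the first variable. Constants $C,\gamma>0$ and $\theta\in(0,1)$ may change from line to line.

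\section{Free nilpotent groups and subcoercive forms}\label{sec:prelim}

This section fixes the definitions and collects the known facts that we need.

\subsection{G\aa rding constants}
Let $G_r$ be the simply connected group whose Lie algebra is free nilpotent of step $r$ on $X_1,\dots,X_d$. We regard the $X_i$ as left-invariant vector fields, and write $\delta_t$ for the automorphism with $\delta_tX_i=tX_i$.

Fix $k,\ell\geq1$, and let $I$ be the set of pairs $(j,\alpha)$ with $1\leq j\leq\ell$ and $|\alpha|=k$. For $f\in\D(G_r;\C^\ell)$ put
\[\nabla^kf=(X^\alpha f_j)_{(j,\alpha)\in I}.\]
If $H$ is a hermitian $I\times I$ matrix, let $\lambda(H)$ be its least eigenvalue, and let $\mu_r(H)$ be the largest $\mu\in\R$ such that
\begin{equation}\label{eq:mu}
\int\langle H\nabla^kf,\nabla^kf\rangle\geq\mu\int|\nabla^kf|^2\qquad\text{for all }f\in\D(G_r;\C^\ell).
\end{equation}
Clearly $\lambda(H)\leq\mu_r(H)\leq\|H\|$, and $\mu_r(H-t)=\mu_r(H)-t$ for real $t$.

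The products $(x^\alpha)^*x^\beta$ with $|\alpha|=|\beta|=k$ are, up to sign, the distinct monomials of degree $2k$. So a homogeneous $P\in\Alg$ of degree $2k$, which we call a \emph{form of order $2k$}, has a unique expression $\sum c_{\alpha\beta}(x^\alpha)^*x^\beta$. With $\ell=1$ and $H_P$ the hermitian part of $(c_{\alpha\beta})$, we have
\[\re\langle P(X)f,f\rangle=\int\langle H_P\nabla^kf,\nabla^kf\rangle.\]
We write $\mu_r(P)=\mu_r(H_P)$. Thus $P$ is subcoercive of step $r$ when $\mu_r(P)>0$.

The operator $P(X)$ is \emph{Rockland} if it is injective on the smooth vectors of each nontrivial irreducible unitary representation of $G_r$. The next theorem combines results of Helffer and Nourrigat \cite{HN} and of ter Elst and Robinson \cite{ER98}; see \cite[\S2.1 and Theorem~2.3]{Ma} for the formulation. It is used only in \S\ref{sub:hierarchy}.

\begin{thm}\label{thm:rockland}
For a form $P=P^*$ of order $2k$, the following are equivalent:
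\begin{itemize}
\item[(i)] $\mu_r(P)>0$;
\item[(ii)] $P(X)$ is nonnegative on $\D(G_r)$ and Rockland;
\item[(iii)] $P(X)$ is nonnegative on $\D(G_r)$ and hypoelliptic.
\end{itemize}
\end{thm}

We also need the theorem of Helton and McCullough \cite{He,Mc}. A short proof of the complex version, for the hermitian variables $-ix_j$, is in \cite[\S3.4]{Sc}.

\begin{thm}\label{thm:helton}
Let $P=P^*\in\Alg$. If $P(A)\geq0$ for all $N$ and all $A\in\lie{u}(N)^d$, then $P$ is a finite sum $\sum_jQ_j^*Q_j$ with $Q_j\in\Alg$.
\end{thm}

\subsection{Transference}
By a \emph{$G_r$-space} we mean a manifold $\Omega$, possibly disconnected, with a smooth positive measure and a smooth measure-preserving right action of $G_r$. Its generators are the vector fields
\[Y_if(\omega)=\frac{d}{dt}\Big|_{t=0}f(\omega\exp tX_i),\]
which are skew-symmetric on $\D(\Omega)$. The following is a version of the transference principle \cite{CW}.

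\begin{lem}\label{lem:transfer}
Let $P,Q$ be matrices over $\Alg$ with $\ell$ columns, let $1\leq p<\infty$, and let $\Omega$ be a $G_r$-space. Consider the inequalities
\[\|P(X)f\|_p\leq\kappa\|Q(X)f\|_p,\qquad \re\langle P(X)f,f\rangle\geq0,\]
the second for a square matrix $P$. If one of them holds for all $f\in\D(G_r;\C^\ell)$, then it holds for all $f\in\D(\Omega;\C^\ell)$ with $Y$ in place of $X$.
\end{lem}
\begin{proof}
For the second inequality take $p=2$. Fix a nonzero $\eta\in\D(G_r)$, and let $\eta_t$ be $\eta\circ\delta_{1/t}$ divided by its $L^p$ norm. Then $\|X^\beta\eta_t\|_p=O(t^{-|\beta|})$. The formula
\[V_tf(\omega,g)=\eta_t(g)f(\omega g)\]
defines an isometry from $L^p(\Omega)$ to $L^p(\Omega\times G_r)$, also on vector-valued functions. When $X_i$ acts on $g\mapsto f(\omega g)$, the result is $(Y_if)(\omega g)$. By the Leibniz rule,
\[\|X^\alpha V_tf-V_tY^\alpha f\|_p=O(t^{-1})\qquad\text{as }t\to\infty.\]
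Apply the hypothesis to $V_tf(\omega,\cdot)$, raising it to the power $p$ in the first case. Then integrate in $\omega$ and let $t\to\infty$.
\end{proof}

In particular, \eqref{eq:mu} holds with $\mu=\mu_r(H)$ on every $G_r$-space. Since $G_r$ is a $G_{r+1}$-space, we get $\mu_{r+1}(H)\leq\mu_r(H)$.

\section{Nilpotent approximation of compact groups}\label{sec:approx}

Throughout this section $K$ is a closed subgroup of $U(N)$ with Lie algebra $\lie{k}\neq0$, and $A_1,\dots,A_d\in\lie{k}$ satisfy $|A_i|\leq b$. We fix an integer $m\geq1$ and an exponent $1\leq p<\infty$. Unless stated otherwise, constants depend only on $d,N,b,m,p$.

We look for vector fields $Z_i$ on $\R^n$ and a map $g:\R^n\to K$ such that $Z_ig$ is close to $gA_i$. The fields will be \emph{triangular}: the coefficient of $\partial_j$ depends only on $y_1,\dots,y_{j-1}$.

\subsection{Triangular vector fields}
The Hilbert--Schmidt inner product is real and $\Ad(K)$-invariant on $\lie{k}$. Let $\Bas$ be an orthonormal basis of $\lie{k}$, and let $e_1,e_2,\dots$ be independent and uniformly distributed in $\Bas$. Denote by $\Pi_n$ the orthogonal projection of $\lie{k}$ onto $e_n^\perp$. Note that $\|\ad e_n\|\leq2$. For fixed $a\in\lie{k}$ and $q\geq2$,
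\begin{equation}\label{eq:contract}
\EE|\Pi_na|^q\leq|a|^{q-2}\,\EE|\Pi_na|^2=\Big(1-\frac1{\dim\lie{k}}\Big)|a|^q\leq(1-N^{-2})|a|^q.
\end{equation}

Starting from $g_0=1$ and $a_i^0=A_i$, define recursively
\begin{equation}\label{eq:recursion}
\begin{aligned}
\phi_{in}&=\langle a_i^{n-1},e_n\rangle,\\
g_n&=\exp(y_ne_n)\,g_{n-1},\\
a_i^n&=\Ad(\exp y_ne_n)\,\Pi_na_i^{n-1}.
\end{aligned}
\end{equation}
Then $g_n$ and $a_i^n$ depend only on $y_1,\dots,y_n$ and $e_1,\dots,e_n$, and the real function $\phi_{in}$ does not depend on $y_n$. Hence
\[Z_i=\sum_{j=1}^n\phi_{ij}\,\partial_j\]
is a triangular vector field on $\R^n$. Its action on a function of the first few variables is unchanged when $n$ increases, so we omit $n$ from the notation.

\begin{lem}\label{lem:defect}
We have $Z_ig_n=g_nA_i-a_i^ng_n$.
\end{lem}
\begin{proof}
Both sides vanish for $n=0$. Put $h=\exp(y_ne_n)$, which commutes with $e_n$. By induction,
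\begin{align*}
Z_ig_n&=\phi_{in}he_ng_{n-1}+h(g_{n-1}A_i-a_i^{n-1}g_{n-1})\\
&=g_nA_i-h(a_i^{n-1}-\phi_{in}e_n)h^{-1}g_n,
\end{align*}
and $a_i^{n-1}-\phi_{in}e_n=\Pi_na_i^{n-1}$.
\end{proof}

\begin{prp}\label{prp:decay}
For every $s\geq0$ and $2\leq q<\infty$ there are $C>0$ and $\theta\in(0,1)$, depending only on $d,N,b,s,q$, such that
\begin{equation}\label{eq:decay}
\big(\EE|Z^\alpha a_j^n(y)|^q\big)^{1/q}\leq C\theta^n
\end{equation}
for all $|\alpha|\leq s$, all $j,n$, and all $y\in\R^n$. Consequently
\begin{equation}\label{eq:gdecay}
\big(\EE|Z^\alpha g_n(y)-g_n(y)A^\alpha|^p\big)^{1/p}\leq C\theta^n\qquad\text{for }|\alpha|\leq m,\ y\in\R^n.
\end{equation}
\end{prp}
\begin{proof}
Fix the coordinates $y_1,y_2,\dots$, write $\|\cdot\|_q$ for the $L^q$ norm with respect to the random variables, and set $\rho=(1-N^{-2})^{1/q}<1$. We prove \eqref{eq:decay} by induction on $s$, for all $q$ simultaneously.

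Since $a_j^{n-1}$ is independent of $e_n$, \eqref{eq:contract} gives $\|a_j^n\|_q\leq\rho\|a_j^{n-1}\|_q$. This settles $s=0$.

Let $|\alpha|=s\geq1$. For a smooth $\lie{k}$-valued function $a$ of $y_1,\dots,y_{n-1}$,
\[Z_i\big(\Ad(\exp y_ne_n)a\big)=\Ad(\exp y_ne_n)D_ia,\qquad D_i=Z_i+\phi_{in}\ad e_n,\]
and $D_ia$ is again a function of $y_1,\dots,y_{n-1}$. Therefore
\[|Z^\alpha a_j^n|=|D^\alpha\Pi_na_j^{n-1}|.\]
By the Leibniz rule, $D^\alpha\Pi_na_j^{n-1}$ is the sum of $\Pi_nZ^\alpha a_j^{n-1}$ and of terms
\[(Z^{\beta_1}\phi_{i_1n})\cdots(Z^{\beta_l}\phi_{i_ln})\,(\ad e_n)^l\,\Pi_nZ^{\beta_0}a_j^{n-1},\]
where $1\leq l\leq s$ and $|\beta_0|+\dots+|\beta_l|=s-l$. The number of these terms depends only on $s$. Put
\[M_{n-1}=\sum_{i=1}^d\sum_{|\beta|<s}|Z^\beta a_i^{n-1}|.\]
Since $|Z^\beta\phi_{in}|=|\langle Z^\beta a_i^{n-1},e_n\rangle|\leq|Z^\beta a_i^{n-1}|$, each of the terms has norm at most $2^lM_{n-1}^{l+1}$. Moreover $Z^\alpha a_j^{n-1}$ is independent of $e_n$, so \eqref{eq:contract} yields
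\[\|Z^\alpha a_j^n\|_q\leq\rho\|Z^\alpha a_j^{n-1}\|_q+C\sum_{l=1}^s\|M_{n-1}\|_{q(l+1)}^{l+1}.\]
The last sum is at most $C\theta^n$ by the inductive hypothesis. As $Z^\alpha a_j^0=0$, iteration gives $\|Z^\alpha a_j^n\|_q\leq Cn\max(\rho,\theta)^n$. This is \eqref{eq:decay} with a larger $\theta<1$.

Finally, repeated use of Lemma~\ref{lem:defect} expresses $Z^\alpha g_n-g_nA^\alpha$, for $|\alpha|\leq m$, as a sum of boundedly many matrix products
\[\pm(Z^{\beta_1}a_{i_1}^n)\cdots(Z^{\beta_l}a_{i_l}^n)\,g_nA^{\beta_0},\qquad 1\leq l\leq m,\]
with all words of length less than $m$. So \eqref{eq:gdecay} follows from H\"older's inequality and \eqref{eq:decay} with $q=2mp$.
\end{proof}

\subsection{Polynomial coefficients}
Give $K$ its Haar probability measure. For an $N\times N$ matrix $T$, put $F_T(u)=\tr(uT)$, $u\in K$. If the $A_i$ act as left-invariant vector fields on $K$, then $A^\alpha F_T=F_{A^\alpha T}$.

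\begin{thm}\label{thm:approx}
There are $C,\gamma>0$ with the following property. For every $r\geq1$ there exist a $G_r$-space $\Omega$ and a linear map $J:C^\infty(K)\to\D(\Omega)$, which preserves $L^p$ norms of scalar and of vector-valued functions, such that
\[\|Y^\alpha JF_T-JA^\alpha F_T\|_p\leq Ce^{-\gamma\sqrt{\log r}}\,|T|\]
for all $T$ and all $|\alpha|\leq m$.
\end{thm}
\begin{proof}
Let $n\geq1$, to be chosen at the end, and put
\[R=2^n,\qquad D=m+11nR.\]
For the moment we fix $e=(e_1,\dots,e_n)\in\Bas^n$.

\emph{Taylor polynomials.} By \eqref{eq:recursion},
\[a_i^n=\exp(y_n\ad e_n)\Pi_n\cdots\exp(y_1\ad e_1)\Pi_1A_i.\]
Each variable occurs in just one factor, and all the factors are contractions. The same is true of the product defining $g_n$. Hence, for every ordinary multi-index $\beta$,
\begin{equation}\label{eq:bounds}
|\partial^\beta\phi_{ij}|\leq2^{|\beta|}b,\qquad|\partial^\beta g_n|\leq\sqrt N\qquad\text{on }\R^n.
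\end{equation}
Let $\psi_{ij}$ be the Taylor polynomial of $\phi_{ij}$ at $0$ of total degree at most $D-1$. For $|\beta|\leq m$ and $y\in[-R,R]^n$, Taylor's formula gives, with $L=D-|\beta|\geq11nR$,
\begin{equation}\label{eq:taylor}
|\partial^\beta(\phi_{ij}-\psi_{ij})(y)|\leq2^mb\,\frac{(2nR)^L}{L!}\leq2^mb\,2^{-L}\leq\frac{2^mb}R.
\end{equation}
Here we used $L!\geq(L/\mathrm{e})^L$ and $4\mathrm{e}<11$. Define
\[Y_i=\sum_{j=1}^n\psi_{ij}\,\partial_j.\]

\emph{The group action.} The $Y_i$ are triangular. Give $y_j$ the weight $D^{j-1}$. Then $\psi_{i1}$ is constant, and for $j\geq2$ the weighted degree of $\psi_{ij}$ is at most $(D-1)D^{j-2}\leq D^{j-1}-1$. So each $Y_i$ lowers the weighted degree of polynomials by at least one. A commutator of length greater than $D^{n-1}$ therefore annihilates all the coordinates, and vanishes. Thus the $Y_i$ generate a finite-dimensional nilpotent Lie algebra of step at most $D^{n-1}$.

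All its elements are triangular. They have zero divergence, and they are complete, since their flows are found by successive integrations. By the integration theorem for finite-dimensional Lie algebras of complete vector fields \cite{Pa}, the $Y_i$ are the generators of a right action of $G_r$ on $\R^n$ whenever $r\geq D^{n-1}$. This action preserves Lebesgue measure.

\emph{The cut-off.} Fix $\chi_0\in\D(-1,1)$ with $\|\chi_0\|_p=1$, and put
\[\chi(y)=\prod_{j=1}^nR^{-1/p}\chi_0(y_j/R).\]
Then $\|\chi\|_p=1$ and $\|\partial^\beta\chi\|_p\leq CR^{-|\beta|}$ for $|\beta|\leq m$. The constant is independent of $n$, because at most $m$ factors are differentiated.

For $|\alpha|\leq m$, the operator $Z^\alpha$ is a sum of at most $m!\,n^m$ terms. Each is a product of $|\alpha|$ derivatives of order less than $m$ of the $\phi_{ij}$, multiplied by some $\partial^\beta$ with $|\beta|\leq m$. The operator $Y^\alpha$ has the same expansion with $\psi_{ij}$ in place of $\phi_{ij}$. From \eqref{eq:bounds} and \eqref{eq:taylor} we obtain
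\[\|(Y^\alpha-Z^\alpha)(\chi g_n)\|_{L^p(\R^n)}\leq Cn^m/R.\]
Every term of $Z^\alpha(\chi g_n)-\chi Z^\alpha g_n$ contains a derivative of $\chi$ of positive order, so this difference obeys the same bound. Both bounds are uniform in $e$. We now integrate the $p$-th power of \eqref{eq:gdecay} against $|\chi|^p$ and get
\begin{equation}\label{eq:main}
\Big(\EE\int_{\R^n}|Y^\alpha(\chi g_n)-\chi g_nA^\alpha|^p\,dy\Big)^{1/p}\leq C(\theta^n+n^m2^{-n})\leq C\theta_1^n
\end{equation}
for some $\theta_1<1$.

\emph{Conclusion.} Let $\Omega=\Bas^n\times K\times\R^n$, where $\Bas^n$ has the uniform probability measure. The group $G_r$ acts on the last factor, by the action which corresponds to $e$. Put
\[JF(e,u,y)=\chi(y)\,F(u\,g_n(y)).\]
By invariance of Haar measure, $J$ preserves $L^p$ norms. Furthermore
\[Y^\alpha JF_T-JA^\alpha F_T=\tr\big(u\,[Y^\alpha(\chi g_n)-\chi g_nA^\alpha]\,T\big),\]
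whose $L^p$ norm is at most $C\theta_1^n|T|$ by \eqref{eq:main}.

It remains to choose $n$. With $\sigma=\log(4(m+11))$ we have $\log D\leq\sigma n$. Let $n\geq1$ be the largest integer with $\sigma n(n-1)\leq\log r$. Then $D^{n-1}\leq r$, as required. Also $2\sigma n^2\geq\sigma n(n+1)>\log r$, so $\theta_1^n\leq e^{-\gamma\sqrt{\log r}}$ for a suitable $\gamma>0$.
\end{proof}

\begin{cor}\label{cor:matrix}
Let $A\in\lie{u}(N)^d$ with $|A_i|\leq b$. For every $r$ there are a $G_r$-space $\Omega$ and a linear map $J:\C^N\to\D(\Omega)$ such that
\[\|Jv\|_p=|v|,\qquad\|Y^\alpha Jv-JA^\alpha v\|_p\leq Ce^{-\gamma\sqrt{\log r}}\,|v|\]
for all $v\in\C^N$ and $|\alpha|\leq m$.
\end{cor}
\begin{proof}
Take $K=U(N)$, and let $T(v)$ be the matrix with first column $v$ and the other columns zero. Then $A_iT(v)=T(A_iv)$. Since $K$ is transitive on spheres, $\|F_{T(v)}\|_p=c|v|$ with $c=c(N,p)>0$. Compose $v\mapsto c^{-1}F_{T(v)}$ with the map of Theorem~\ref{thm:approx}.
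\end{proof}

\section{Positivity and sums of squares}\label{sec:positivity}

\subsection{Arbitrary polynomials}
We can now replace the matrices in Theorem~\ref{thm:helton} by nilpotent groups.

\begin{thm}\label{thm:sos}
For $P=P^*\in\Alg$, the following are equivalent:
\begin{itemize}
\item[(i)] $P$ is a finite sum $\sum_jQ_j^*Q_j$ with $Q_j\in\Alg$;
\item[(ii)] for every unitary representation $\pi$ of a nilpotent Lie group and all $B_1,\dots,B_d$ in its Lie algebra, $P(d\pi(B_1),\dots,d\pi(B_d))$ is nonnegative on smooth vectors;
\item[(iii)] $P(X)$ is nonnegative on $\D(G_r)$ for every $r$.
\end{itemize}
\end{thm}
\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear. Assume (iii), and let $A\in\lie{u}(N)^d$ and $v\in\C^N$. Apply Corollary~\ref{cor:matrix} with $p=2$ and $m\geq\deg P$. Then $J$ preserves inner products, so Lemma~\ref{lem:transfer} gives
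\[0\leq\langle P(Y)Jv,Jv\rangle=\langle P(A)v,v\rangle+O(e^{-\gamma\sqrt{\log r}}).\]
Letting $r\to\infty$ we find $P(A)\geq0$, and (i) follows from Theorem~\ref{thm:helton}.
\end{proof}

By duality, the inner products of the derivatives of a test function can be prescribed exactly.

\begin{cor}\label{cor:moments}
Let $\Lambda$ be a linear functional on the elements of $\Alg$ of degree at most $2k$. Suppose that $\Lambda$ is real on hermitian elements and that $\Lambda(Q^*Q)>0$ for every nonzero $Q$ of degree at most $k$. Then, for all large $r$, there is $f\in\D(G_r)$ such that
\[\Lambda(P)=\langle P(X)f,f\rangle\qquad\text{whenever }\deg P\leq2k.\]
\end{cor}
\begin{proof}
Let $V$ be the real space of hermitian elements of degree at most $2k$. Let $\mathcal C_r\subseteq V^*$ be the set of functionals $P\mapsto\langle P(X)f,f\rangle$ with $f\in\D(G_r)$. It is a convex cone, since two test functions can be given disjoint supports by a left translation. Its dual cone $\mathcal P_r$ consists of the $P\in V$ which are nonnegative on $\D(G_r)$. These closed cones decrease with $r$ by Lemma~\ref{lem:transfer}.

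By Theorem~\ref{thm:sos}, an element of $\bigcap_r\mathcal P_r$ is a sum $\sum Q_j^*Q_j$. The terms of top degree in such a sum cannot cancel, as their coefficient matrices are semidefinite, so $\deg Q_j\leq k$. Hence $\Lambda>0$ on $\bigcap_r\mathcal P_r\setminus\{0\}$. By compactness of the unit sphere of $V$, we have $\Lambda>0$ on $\mathcal P_r\setminus\{0\}$ for all large $r$. Then $\Lambda|_V$ is an interior point of the dual cone of $\mathcal P_r$, which is the closure of $\mathcal C_r$. In finite dimension a convex set contains the interior of its closure.
\end{proof}

The same approximation transfers $L^p$ estimates.

\begin{thm}\label{thm:compact}
Let $P,Q$ be matrices over $\Alg$ with $\ell$ columns, and let $1\leq p<\infty$. Suppose that
\[\|P(X)f\|_p\leq\kappa\|Q(X)f\|_p\qquad\text{for all $r$ and all }f\in\D(G_r;\C^\ell).\]
Then $\|P(A)F\|_p\leq\kappa\|Q(A)F\|_p$ for every compact Lie group $K$ of positive dimension, all left-invariant vector fields $A_1,\dots,A_d$ on $K$, and all $F\in C^\infty(K;\C^\ell)$.
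\end{thm}
\begin{proof}
By density, we may assume that the components of $F$ are finite sums of matrix coefficients. Embed $K$ in some $U(N)$ by a faithful representation containing all the representations involved. Each component is then of the form $F_T$. By Lemma~\ref{lem:transfer}, the inequality holds for $JF$ on the space of Theorem~\ref{thm:approx}. Let $r\to\infty$.
\end{proof}

\subsection{Homogeneous forms}
Fix $k,\ell$ and the index set $I$ as in \S\ref{sec:prelim}. On a $G_r$-space, $\nabla^k$ is formed with the generators $Y_i$. We show that in large step $\nabla^kf$ can stay close to any prescribed line in $\C^I$.

\begin{prp}\label{prp:line}
Let $1\leq p<\infty$. There are $C,\gamma>0$, depending only on $d,k,\ell,p$, with the following property. For every unit vector $\xi\in\C^I$ and every $r$, there are a $G_r$-space $\Omega$ and functions $f\in\D(\Omega;\C^\ell)$, $h\in\D(\Omega)$ such that
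\[\|h\|_p=1,\qquad\|\nabla^kf-h\xi\|_p\leq Ce^{-\gamma\sqrt{\log r}}.\]
\end{prp}
\begin{proof}
Consider the Hilbert space with orthonormal basis formed by vectors $v_{j,\alpha}$, where $1\leq j\leq\ell$ and $0\leq|\alpha|<k$, and one further vector $w$. We assign level $|\alpha|$ to $v_{j,\alpha}$ and level $k$ to $w$. For $0<s\leq1$ define
\[B_iv_{j,\alpha}=\begin{cases}s\,v_{j,i\alpha}&\text{if }|\alpha|<k-1,\\ \xi_{j,i\alpha}\,w&\text{if }|\alpha|=k-1,\end{cases}\qquad B_iw=0,\]
and put $A_i=B_i-B_i^*$. These matrices are skew-hermitian, and bounded uniformly in $s$ and $\xi$.

Let $|\alpha|=k$ and expand $A^\alpha v_{j,\emptyset}$. The term without adjoints is $s^{k-1}\xi_{j,\alpha}w$. Any other term has fewer than $k$ raising factors and never reaches level $k$, so each of its $k$ factors contributes $s$ or $0$. Hence
\[A^\alpha v_{j,\emptyset}=s^{k-1}\xi_{j,\alpha}w+O(s^k).\]
Apply Corollary~\ref{cor:matrix} with $m=k$, and write $\varepsilon=e^{-\gamma\sqrt{\log r}}$. The constants of that corollary do not depend on $s$ or $\xi$. With $f_j=s^{1-k}Jv_{j,\emptyset}$ and $h=Jw$, we get
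\[\|Y^\alpha f_j-\xi_{j,\alpha}h\|_p\leq C(s^{1-k}\varepsilon+s).\]
Choose $s=\varepsilon^{1/k}$, and replace $\gamma$ by $\gamma/k$.
\end{proof}

\begin{thm}\label{thm:limit}
There are $C,\gamma>0$, depending only on $d,k,\ell$, such that
\[\lambda(H)\leq\mu_r(H)\leq\lambda(H)+C\|H\|\,e^{-\gamma\sqrt{\log r}}\]
for every hermitian $I\times I$ matrix $H$ and every $r\geq1$.
\end{thm}
\begin{proof}
Only the upper bound needs proof. Let $\xi$ be a unit eigenvector for $\lambda(H)$, take $f$ from Proposition~\ref{prp:line} with $p=2$, and put $\varepsilon=e^{-\gamma\sqrt{\log r}}\leq1$. Then
\[\int_\Omega\langle H\nabla^kf,\nabla^kf\rangle=\lambda(H)+O(\|H\|\varepsilon),\qquad\int_\Omega|\nabla^kf|^2=1+O(\varepsilon).\]
By Lemma~\ref{lem:transfer}, the first integral is at least $\mu_r(H)$ times the second. Since $|\mu_r(H)|\leq\|H\|$, the bound follows.
\end{proof}

\begin{cor}\label{cor:garding}
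Let $P$ be a form of order $2k$.
\begin{itemize}
\item[(i)] Given $\mu\in\R$, the inequality \eqref{eq:garding} holds for test functions on all connected Lie groups and for all generating tuples, with $\nu$ allowed to depend on the group and the tuple, if and only if $\mu\leq\lambda(H_P)$.
\item[(ii)] The set of forms of order $2k$ which are subcoercive of every step has interior $\{P:H_P>0\}$ and closure $\{P:H_P\geq0\}$.
\end{itemize}
\end{cor}
\begin{proof}
(i) If $\mu\leq\lambda(H_P)$, integration by parts gives \eqref{eq:garding} with $\nu=0$. Conversely, apply \eqref{eq:garding} on $G_r$ to $f\circ\delta_t$ and let $t\to\infty$. This gives $\mu\leq\mu_r(P)$ for all $r$, so $\mu\leq\lambda(H_P)$ by Theorem~\ref{thm:limit}.

(ii) By Theorem~\ref{thm:limit}, the set lies between these two cones.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The sequence of conditions does not stop}\label{sub:hierarchy}
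Consider the forms
\[L=(-1)^k\sum_{i=1}^dx_i^{2k},\qquad S=\sum_{|\alpha|=k}(x^\alpha)^*x^\alpha.\]

\begin{thm}\label{thm:hierarchy}
Let $d\geq2$ and $k\geq2$. For every $r$ there are $t>0$ and $r'>r$ such that $L-tS$ is subcoercive of steps $1,\dots,r$ but not of step $r'$. The corresponding operator is hypoelliptic on $G_1,\dots,G_r$ and is not hypoelliptic on $G_{r'}$.
\end{thm}
\begin{proof}
The operator $L(X)$ is nonnegative on each $G_j$. Suppose that it annihilates a smooth vector $v$ of a unitary representation $\pi$. Then $d\pi(X_i)^kv=0$ for all $i$. By the spectral theorem $d\pi(X_i)v=0$, so $v$ is invariant. Thus $L(X)$ is Rockland, and $\mu_j(L)>0$ for all $j$ by Theorem~\ref{thm:rockland}.

The matrix $H_L$ is diagonal, with entry $1$ at the constant words and $0$ at the others. Since $d,k\geq2$, we have $\lambda(H_L)=0$, and Theorem~\ref{thm:limit} gives $\mu_j(L)\to0$. Choose $r'>r$ with $\mu_{r'}(L)<\mu_r(L)$, and put $t=\mu_{r'}(L)$. As $H_S$ is the identity, $\mu_j(L-tS)>0$ for $j\leq r$, while $\mu_{r'}(L-tS)=0$. In particular the operator is nonnegative on all these groups, so the statements on hypoellipticity follow from Theorem~\ref{thm:rockland}.
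\end{proof}

The proof also shows that both behaviours occur on the boundary of the cone in Corollary~\ref{cor:garding}(ii). The form $L$ is subcoercive of every step, whereas $(-1)^kx_1^{2k}$ is not even elliptic.

For an explicit family, take $d=2$, real numbers $a,b$, and
\[P=x_1^4+x_2^4+a(x_1^2x_2^2+x_2^2x_1^2)+b(x_1x_2^2x_1+x_2x_1^2x_2).\]
This form is subcoercive of step $1$ exactly when $a+b>-1$. The eigenvalues of $H_P$ are $1+a$, $1-a$, $b$, $b$, so
\[\lim_{r\to\infty}\mu_r(P)=\min\{1-|a|,\,b\}.\]
If $|a|>1$ or $b<0$, then for all large $r$ the operator $P(X)$ is not nonnegative on $G_r$, and by dilation it is not bounded below.

\subsection{Homogeneous $L^p$ estimates}
Let $T_1,T_2$ be linear maps from $\C^I$ to finite-dimensional Hilbert spaces, and let $1\leq p<\infty$. Denote by $\kappa_r\in[0,\infty]$ the best constant in
\[\|T_1\nabla^kf\|_p\leq\kappa_r\|T_2\nabla^kf\|_p,\qquad f\in\D(G_r;\C^\ell).\]
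Denote by $\kappa_\infty$ the best constant in $|T_1\xi|\leq\kappa_\infty|T_2\xi|$, $\xi\in\C^I$. It is infinite exactly when $\ker T_2\not\subseteq\ker T_1$.

\begin{thm}\label{thm:lp}
The sequence $\kappa_r$ increases to $\kappa_\infty$. If $\kappa_\infty=\infty$, then there are $c,\gamma>0$ such that $\kappa_r\geq c\,e^{\gamma\sqrt{\log r}}$ for all large $r$.
\end{thm}
\begin{proof}
Clearly $\kappa_r\leq\kappa_\infty$, and $\kappa_r\leq\kappa_{r+1}$ by Lemma~\ref{lem:transfer}. That lemma and Proposition~\ref{prp:line} give, for every unit vector $\xi$,
\[\kappa_r\geq\frac{|T_1\xi|-Ce^{-\gamma\sqrt{\log r}}}{|T_2\xi|+Ce^{-\gamma\sqrt{\log r}}}.\]
If $\kappa_\infty<\infty$, let $r\to\infty$ and take the supremum over $\xi\notin\ker T_2$. Otherwise choose $\xi\in\ker T_2\setminus\ker T_1$.
\end{proof}

For instance, for $1<p<\infty$ the estimates
\[\|X_iX_jf\|_p\leq\kappa\,\|(X_1^2+\dots+X_d^2)f\|_p\]
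hold on every $G_r$ by \cite{Fo}. If $d\geq2$, their best constants tend to infinity with $r$, for all $i,j$ and all such $p$, including $p=2$.

\subsection{Quasiconvex integrands}
In analogy with Morrey's definition \cite{Mo}, call a continuous function $W:\R^I\to\R$ \emph{quasiconvex on $G_r$} if
\[\int_{G_r}\big(W(z+\nabla^kf)-W(z)\big)\geq0\qquad\text{for all }z\in\R^I,\ f\in\D(G_r;\R^\ell).\]
For $r=k=1$ this is the usual notion, which is weaker than convexity when $d,\ell\geq2$.

\begin{cor}
A continuous function $W:\R^I\to\R$ is quasiconvex on every $G_r$ if and only if it is convex.
\end{cor}
\begin{proof}
If $W$ is convex, use a supporting hyperplane at $z$ and the identity $\int\nabla^kf=0$.

For the converse, note that mollification in $z$ preserves quasiconvexity and that limits of convex functions are convex. So we may assume that $W$ is smooth. The function
\[t\mapsto\int\big(W(z+t\nabla^kf)-W(z)\big)\]
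has a minimum at $t=0$. Hence the Hessian $H$ of $W$ at $z$ satisfies $\int\langle H\nabla^kf,\nabla^kf\rangle\geq0$ for all real $f$. As $H$ is real and symmetric, the same holds for complex $f$. Thus $\mu_r(H)\geq0$ for all $r$, and $H\geq0$ by Theorem~\ref{thm:limit}.
\end{proof}

\end{document}
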